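# The Osgood condition is the exact threshold for non-autonomous evolution inclusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generation theorems of Kato, Crandall–Pazy and Evans for $u'+A(t)u\ni0$ require the unbounded part of $A(t)$ to have bounded variation in time. We show that a modulus of continuity $\omega$ can replace this hypothesis if and only if $\int_0^1 dh/\omega(h)=\infty$. Sufficiency holds for nonlinear accretive operators in any Banach space. Necessity holds already for a linear symmetric hyperbolic system. The same threshold governs the degenerate inclusions $\partial_t(M_0u)+M_1u+A(t)u\ni f$, which Trostorff and Wehowski treated for constant $A$. For these we prove a nonlinear commutator theorem for sums of monotone operators.

## 1. Introduction

We ask how regular in time an unbounded, possibly nonlinear and multivalued operator $A(t)$ must be for the problems

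$$\partial_t(M_0(t)u)+M_1(t)u+A(t)u\ni f, \tag{1}$$

$$u'+A(t)u\ni 0,\qquad u(s)=x \tag{2}$$

to be well posed. We assume no coercivity, analyticity or gradient structure. The operator $M_0(t)$ may have a kernel, so (1) includes differential-algebraic systems and equations that change type.

### Previous results

For (2), the classical hypothesis is bounded variation in time, measured relative to the size of $A(t)x$. Kato introduced it for linear operators [K1] and treated nonlinear operators with Lipschitz dependence [K2]. Crandall and Pazy [CP] and Evans [E] proved the nonlinear theorem in arbitrary Banach spaces; see also [KKO]. Less regularity suffices if the time dependence is a bounded perturbation [CP, E], or if stability in the domain norm is assumed separately [K3]. Schmid and Griesemer [SG] showed that Hölder continuity does not give classical well-posedness.

For (1), the linear theory is due to Picard, Trostorff, Waurick and Wehowski [PTWW]. Trostorff and Wehowski [TW] treated maximal monotone $A$ when $M_0$ has constant kernel. Trostorff [T] allowed general space-time operators in place of $M_0$ and $M_1$. The paper [PTW] treats rough invertible $M_0$ commuting with a linear $A$, and names general time-dependent differential-algebraic equations as a challenge. In all these results $A$ is independent of time.

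### New results

A *modulus* is a continuous, concave, strictly increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. It is *Osgood* if $\int_0^1dh/\omega(h)=\infty$. An example is $h\log(1/h)$ near $0$, which admits nowhere differentiable functions. Hilbert spaces are real; a complex space is given the real part of its inner product.

Let $H$ be a Hilbert space and $\rho>0$. Put $L^2_\rho=L^2(\mathbb R,e^{-2\rho t}dt;H)$, and let $H^1_\rho$ be the domain of $\partial_t$ in this space. Our hypothesis on the material law is that of [T], except that $\mathcal N$ may be nonlinear.

**(M)** $\mathcal M$ is bounded and linear on $L^2_\rho$ and preserves $H^1_\rho$, and $\mathcal M'=\partial_t\mathcal M-\mathcal M\partial_t$ extends to a bounded operator. The map $\mathcal N:L^2_\rho\to L^2_\rho$ is Lipschitz. For some $c>0$, the map $\partial_t\mathcal M+\mathcal N-c$ is monotone on $H^1_\rho$.

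We speak of the *local case* when $\mathcal M,\mathcal N$ are multiplication by bounded strongly measurable functions $M_0,M_1:\mathbb R\to L(H)$, where $M_0=M_0^*\ge0$ is Lipschitz and a.e. strongly differentiable, and

$$\rho M_0+\tfrac12M_0'+\tfrac12(M_1+M_1^*)\ge c\quad\text{a.e.} \tag{3}$$

Then (M) holds. The kernel of $M_0(t)$ may vary.

Let $A(t)$, $t\in\mathbb R$, be maximal monotone in $H$ with $0\in A(t)0$. Let $\mathcal A$ be the set of pairs $(u,y)\in L^2_\rho\times L^2_\rho$ with $y(t)\in A(t)u(t)$ a.e. Fix a bounded measurable function $g\ge0$ that vanishes near $-\infty$. We consider two alternative conditions.

**(K)** For $y\in A(t)x$ and $|t-s|\le1$,
$$\operatorname{dist}(y,A(s)x)\le\omega(|t-s|)\,(g(t)+|x|+|y|).$$

**(V)** For $y\in A(t)x$, $\bar y\in A(s)\bar x$ and $0<h=|t-s|\le1$,
$$\langle y-\bar y,x-\bar x\rangle\ge-\omega'(h)\Big[|x-\bar x|^2+h^2\big(g(t)+|x|+|y|+|\bar x|+|\bar y|\big)^2\Big].$$

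Here $\omega'$ is the right derivative. Condition (K) is Kato's condition with a general modulus, and it forces a constant domain. Condition (V) allows the domain to vary; see Section 6.

**Theorem A.** *Assume (M), and assume (K) or (V) with an Osgood modulus. Then $\overline{\partial_t\mathcal M+\mathcal N+\mathcal A}-c$ is maximal monotone. Hence*
$$S_\rho=\big(\overline{\partial_t\mathcal M+\mathcal N+\mathcal A}\big)^{-1}$$
*is defined on all of $L^2_\rho$ and is Lipschitz with constant $1/c$. In the local case $S_\rho$ is causal, and $S_\rho f=S_\nu f$ for $\nu\ge\rho$ and $f\in L^2_\rho\cap L^2_\nu$.*

For (2) we use the setting of [CP]. Let $X$ be a Banach space and let $A(t)$, $0\le t\le T$, be accretive. Suppose that $X_0=\overline{\operatorname{dom}A(t)}$ is independent of $t$ and lies in the range of $1+\lambda A(t)$ for $0<\lambda\le\lambda_0$. For $x\in X_0$ put
$$J_\lambda(t)x=(1+\lambda A(t))^{-1}x,\qquad |A(t)x|=\lim_{\lambda\downarrow0}\lambda^{-1}\|x-J_\lambda(t)x\|\in[0,\infty].$$
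The Crandall–Pazy condition is that, whenever $|A(s)x|<\infty$,

$$\|J_\lambda(t)x-J_\lambda(s)x\|\le\lambda\,\|a(t)-a(s)\|\,L(\|x\|)\,(1+|A(s)x|). \tag{4}$$

Here $L$ is nondecreasing, and $a$ is a bounded strongly measurable function with values in a Banach space. The classical theorems assume that $a$ has bounded variation.

For a partition $\pi:s=t_0<\dots<t_N=T$, the implicit Euler scheme is
$$x_0=x,\qquad x_k=J_{t_k-t_{k-1}}(t_k)x_{k-1}.$$
Put $u_\pi(s)=x$, and put $u_\pi(t)=x_k$ and $\pi(t)=t_k$ on $(t_{k-1},t_k]$. A sequence of partitions is *consistent* if the mesh tends to zero and $a\circ\pi\to a$ in $L^1$. The second requirement is automatic for continuous $a$.

**Theorem B.** *Assume (4) and one of the following:*

*(i) $\|a(t)-a(s)\|\le\omega(|t-s|)$ for an Osgood modulus $\omega$;*

*(ii) $\int_0^{T-h}\|a(t+h)-a(t)\|\,dt=o(h\log(1/h))$ as $h\to0$.*

*Then consistent sequences exist. For every $x\in X_0$, the functions $u_\pi$ converge uniformly along every consistent sequence to the same limit $U(\cdot,s)x$. The maps $U(t,s)$ are contractions of $X_0$, they satisfy $U(t,r)U(r,s)=U(t,s)$, and $U(t,s)x$ is jointly continuous in $(t,s)$.*

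For bounded variation, the integral in (ii) is $O(h)$. The next theorem shows that both (i) and (ii) are sharp.

**Theorem C.** *Let $\omega$ be any modulus that is not Osgood. There are $T>0$ and Hermitian $4\times4$ matrix fields $A_1,A_2$ on $\mathbb R\times\mathbb T^2$, with modulus of continuity $\omega$ and with $\partial_1A_1=\partial_2A_2=0$, such that the following hold.*

1. *$A(t)=A_1\partial_1+A_2\partial_2$ is skew-adjoint in $L^2(\mathbb T^2;\mathbb C^4)$ with domain $H^1$. It satisfies (K) with modulus $\omega$. It satisfies (4) with a function $a$ of modulus $\omega$ for which the integral in (ii) is $O(h\log(1/h))$.*
2. *For every $\rho>0$, the range of $\partial_t+\mathcal A$ is not dense in $L^2_\rho$.*
3. *For some smooth initial value, no sequence of Euler approximations with mesh tending to zero has a continuous limit on $[0,T]$.*

These results give a complete classification in the setting of [TW]. There $M_0$ is bounded and selfadjoint, has constant kernel, and is uniformly positive definite on the orthogonal complement of that kernel. The function $M_1$ is bounded, strongly measurable and uniformly strictly accretive on the kernel.

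**Corollary D.** *Let $\omega_0,\omega$ be moduli. Consider all problems (1) on separable Hilbert spaces with this structure, in which $M_0$ has modulus $\omega_0$ in operator norm and $A$ satisfies (K) with modulus $\omega$. Every such problem has a causal Lipschitz solution operator on $L^2_\rho$ for large $\rho$ if and only if $\omega_0(h)=O(h)$ and $\omega$ is Osgood.*

As in the works cited, solutions are generalized: they are limits of strong solutions in Theorem A and limits of Euler schemes in Theorem B. Theories that use extra structure, such as parabolic estimates or moving convex constraints, are not subsumed.

### Method and credit

Regularizing at scale $\varepsilon$ costs an error of order $\omega(\varepsilon)$. It permits a step of length about $\varepsilon/\omega(\varepsilon)$, during which a regularity norm grows by a fixed factor. We refine the scale at each step so that the errors remain summable. The Osgood condition says that the steps have infinite total length. In Theorem B the steps are taken in physical time. In Theorem A they are steps of the proximal point iteration of Martinet and Rockafellar in the space-time Hilbert space, which makes the degeneracy of $M_0$ harmless.

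The difference-quotient estimates follow [TW] and the perturbation method of [BCP]. Theorem 2 is in the spirit of Nelson's commutator theorem. Scale-dependent regularization of coefficients and the resonance example in Section 5 go back to [CDS]. Counterexamples by successive transfer between modes go back to Pliś [P]. For scalar transport, the Osgood condition on the *spatial* modulus of the velocity is known to be sufficient [AB, DF] and sharp [CK, LLT].

We use the Osgood condition only through the following fact.

**Lemma 1.** *If $\omega$ is Osgood, $b>1$, $\delta>0$ and $\omega(\varepsilon_n)=\delta b^{-n}$ for $n\ge0$, then $\sum_n\varepsilon_n/\omega(\varepsilon_n)=\infty$.*

*Proof.* We have $\varepsilon_n\downarrow0$ and $\int_{\varepsilon_{n+1}}^{\varepsilon_n}dh/\omega(h)\le b\,\varepsilon_n/\omega(\varepsilon_n)$. ∎

## 2. A nonlinear commutator theorem

We use three standard facts about monotone operators in a Hilbert space [B; TW, §2.2].

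- A monotone operator $\mathcal A$ is maximal if and only if $1+\lambda\mathcal A$ is onto for one, or for all, $\lambda>0$. Hence $\overline{\mathcal A}$ is maximal if $1+\mathcal A$ has dense range.
- If $\mathcal A$ is maximal monotone, $F$ is everywhere defined and Lipschitz, and $\mathcal A+F$ is monotone, then $\mathcal A+F$ is maximal.
- Let $\mathcal A$ be maximal monotone and let $(v_n,z_n)\in\mathcal A$ converge weakly to $(v,z)$. If $\limsup\langle z_n,v_n-v\rangle\le0$, then $(v,z)\in\mathcal A$.

Let $e^{hD_1},\dots,e^{hD_d}$ be commuting strongly continuous orthogonal groups on a Hilbert space $\mathcal H$. Put
$$Y=\bigcap_j\operatorname{dom}D_j,\qquad \|u\|_Y^2=\|u\|^2+\sum_j\|D_ju\|^2,\qquad \Delta_{j,h}=e^{hD_j}-1.$$
By the joint spectral theorem, with $D_j$ corresponding to $i\xi_j$, every real even symbol on $\mathbb R^d$ defines a selfadjoint operator on $\mathcal H$. For $0<2\sigma\le\varepsilon\le\frac12$ define
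$$\Lambda_\sigma=\min(|\xi|,1/\sigma),\qquad Q=Q_{\sigma,\varepsilon}=\sum_j\int_\sigma^\varepsilon\Delta_{j,h}^*\Delta_{j,h}\,\frac{dh}{h^2}.$$

**Theorem 2.** *Let $\mathcal A$ be maximal monotone in $\mathcal H$ with $Y\cap\operatorname{dom}\mathcal A\ne\emptyset$. Let $\mathcal B:Y\to\mathcal H$ be bounded, linear and monotone. Suppose that there are an Osgood modulus $\omega$ and a constant $C_0$ such that, for all $0<2\sigma\le\varepsilon\le\frac12$,*

$$\langle y,Qu\rangle\ge-C_0\,\omega(\varepsilon)\big(1+\|u\|+\|y\|+\|\Lambda_\sigma u\|\big)^2\qquad((u,y)\in\mathcal A), \tag{5}$$

$$\langle\mathcal Bu,Qu\rangle\ge-C_0\,\omega(\varepsilon)\|u\|_Y^2\qquad(u\in Y). \tag{6}$$

*Then $\overline{\mathcal A+\mathcal B}$ is maximal monotone.*

*Proof.* After multiplying $\omega$ by a constant, we may assume $\omega(h)\ge h$ on $[0,1]$. Constants $C$ depend only on $d$, $C_0$ and $\|\mathcal B\|_{Y\to\mathcal H}$.

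**Step 1: symbols.** The symbol $q$ of $Q$ satisfies

$$C^{-1}\min(\varepsilon|\xi|^2,\Lambda_\sigma)\le q\le C\min(\varepsilon|\xi|^2,\Lambda_\sigma). \tag{7}$$

By considering the largest coordinate of $\xi$, it suffices to check this for $d=1$. Then $q=\int_\sigma^\varepsilon(2-2\cos h\xi)h^{-2}dh$, which is at most each of $\varepsilon\xi^2$, $\pi|\xi|$ and $4/\sigma$. For the lower bound use
$$\int_1^2(2-2\cos rs)\,dr\ge C^{-1}\min(s^2,1).$$
Restricting the integral for $q$ to $[a,2a]$ gives $q\ge C^{-1}\min(a\xi^2,1/a)$ for every $a\in[\sigma,\varepsilon/2]$. Choose the $a$ closest to $1/|\xi|$. This proves (7).

It follows that

$$\Lambda_\sigma^2\le C(q/\varepsilon+q^2),\qquad q\le C\Lambda_\sigma,\qquad q/\varepsilon\le C|\xi|\Lambda_\sigma. \tag{8}$$

For the last inequality, note that either $\Lambda_\sigma=|\xi|$ or $\varepsilon|\xi|\ge1$.

**Step 2: one proximal step.** Fix $f\in Y$. Call $(u,y)\in\mathcal A$ *regular* if $u\in Y$, and put
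$$N(u,y)=1+\|f\|_Y+\|u\|_Y+\|y\|,\qquad r(u,y)=\|u+\mathcal Bu+y-f\|.$$
We claim that there are constants $\kappa\in(0,\frac12]$ and $K\ge1$ with the following property. If $0<\omega(\varepsilon)\le\kappa$ and $\lambda=\kappa\varepsilon/\omega(\varepsilon)$, then for every regular $(u,y)$ there is a regular $(v,z)$ with

$$N(v,z)\le KN(u,y),\qquad r(v,z)\le\frac{r(u,y)}{1+\lambda}+K\omega(\varepsilon)N(u,y). \tag{9}$$

Write $N=N(u,y)$ and $\eta=\varepsilon/\lambda=\omega(\varepsilon)/\kappa$. Then $\varepsilon\le\frac12$ and $\lambda,\eta\le1$. For $0<\sigma\le\varepsilon/2$, let $P=P_\sigma$ be the spectral projection onto $|\xi|\le1/\sigma$, and set
$$T_\sigma=1+P\mathcal BP+\eta Q.$$
The operator $T_\sigma-1$ is bounded and monotone, and $\|T_\sigma\phi\|\le C(\|\phi\|+\|\Lambda_\sigma\phi\|)$. So there is $(v_\sigma,z_\sigma)\in\mathcal A$ with

$$v_\sigma+\lambda(T_\sigma v_\sigma+z_\sigma)=u+\lambda f. \tag{10}$$

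Put $w=T_\sigma v_\sigma+z_\sigma-f=(u-v_\sigma)/\lambda$. Strong monotonicity of $T_\sigma+\mathcal A$ gives
$$\langle T_\sigma u+y-f-w,\lambda w\rangle\ge\|\lambda w\|^2,$$
and therefore

$$(1+\lambda)\|T_\sigma v_\sigma+z_\sigma-f\|\le\|T_\sigma u+y-f\|\le CN. \tag{11}$$

With $E=\|\Lambda_\sigma v_\sigma\|<\infty$, this yields $\|v_\sigma\|\le CN$ and $\|z_\sigma\|\le C(N+E)$.

Take the inner product of (10) with $Qv_\sigma/\varepsilon$:
$$\frac{1+\lambda}{\varepsilon}\langle v_\sigma,Qv_\sigma\rangle+\|Qv_\sigma\|^2=\frac1\varepsilon\langle u+\lambda f,Qv_\sigma\rangle-\frac\lambda\varepsilon\Big(\langle\mathcal BPv_\sigma,QPv_\sigma\rangle+\langle z_\sigma,Qv_\sigma\rangle\Big).$$
By (8), the left side is at least $E^2/C$, and the first term on the right is at most $CNE$. By (5), (6) and $\lambda\omega(\varepsilon)/\varepsilon=\kappa$, the remaining term is at most $C\kappa(N^2+E^2)$. None of these constants depends on $\kappa$. Fix $\kappa$ small enough to absorb the term $C\kappa E^2$. Then $E\le CN$ and $\|z_\sigma\|\le CN$, uniformly in $\sigma$.

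Let $\sigma\to0$ along a sequence for which $v_\sigma\rightharpoonup v$ and $z_\sigma\rightharpoonup z$. We have $\|Pv_\sigma\|_Y\le CN$ and $\|v_\sigma-Pv_\sigma\|\le\sigma E$. Hence $v\in Y$, $Pv_\sigma\rightharpoonup v$ in $Y$, and $N(v,z)\le CN$.

The symbols $q$ increase to a symbol bounded by $C|\xi|$. Call the corresponding operator $Q_0$, and put $T_0=1+\mathcal B+\eta Q_0$. Then $T_\sigma\phi\to T_0\phi$ for $\phi\in Y$. The vectors $Qv_\sigma$ are bounded, and testing against $Y$ shows that $Qv_\sigma\rightharpoonup Q_0v$. Thus $T_\sigma v_\sigma\rightharpoonup T_0v$.

By (10) and the monotonicity of $T_\sigma$,
$$\langle z_\sigma,v_\sigma-v\rangle\le\big\langle f+(u-v)/\lambda-T_\sigma v,\;v_\sigma-v\big\rangle\to0.$$
So $(v,z)\in\mathcal A$. Passing to the limit in (11) gives
$$r(v,z)\le\frac{r(u,y)}{1+\lambda}+\eta\big(\|Q_0u\|+\|Q_0v\|\big).$$
The last term is at most $C\omega(\varepsilon)N/\kappa$. This proves (9).

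**Step 3: iteration.** Start from any regular pair. For $0<\delta\le\kappa$, define $\varepsilon_n$ by $\omega(\varepsilon_n)=\delta(2K)^{-n}$, and apply Step 2 successively with $\varepsilon_0,\varepsilon_1,\dots$. The resulting pairs satisfy
$$N_n\le K^nN_0,\qquad r_{n+1}\le\frac{r_n}{1+\lambda_n}+K\delta2^{-n}N_0.$$
By Lemma 1, $\sum\lambda_n=\infty$. Hence $\limsup r_n\le2K\delta N_0$. Since $\delta$ is arbitrary, $f$ lies in the closure of the range of $1+\mathcal A+\mathcal B$. As $Y$ is dense, that range is dense. ∎

## 3. Proof of Theorem A

Constants in this section may depend on all the data.

**The operator $\mathcal A$ is maximal monotone.** Each $(\bar x,\bar y)\in A(s)$ is a limit, as $t\to s$, of points $(x_t,y_t)\in A(t)$. Under (K) this is immediate. Under (V), put $h=|t-s|$ and define $(x_t,y_t)$ by $x_t+hy_t=\bar x+h\bar y$. Then
$$|y_t-\bar y|^2\le Ch\omega'(h)\big(1+|y_t-\bar y|^2\big),$$
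with $C$ depending on $(\bar x,\bar y)$, and $h\omega'(h)\le\omega(h)\to0$.

Since resolvents are contractions, it follows that $(t,z)\mapsto(1+A(t))^{-1}z$ is continuous. Also $|(1+A(t))^{-1}z|\le|z|$. So $1+\mathcal A$ is onto.

**The group.** We apply Theorem 2 with $\mathcal H=L^2_\rho$, $d=1$ and
$$(e^{hD}u)(t)=e^{-\rho h}u(t+h).$$
Thus $D=\partial_t-\rho$ and $Y=H^1_\rho$, and $0\in Y\cap\operatorname{dom}\mathcal A$. The ordinary difference $\delta_hu=u(\cdot+h)-u$ satisfies
$$\delta_h^*\delta_h=e^{\rho h}\Delta_h^*\Delta_h+(e^{\rho h}-1)^2.$$
Also $|e^{ih\xi}-1|\le2h\Lambda_\sigma$ for $h\ge\sigma$. Hence, for all $u,y\in L^2_\rho$,

$$\langle y,Qu\rangle\ge\int_\sigma^\varepsilon e^{-\rho h}\langle\delta_hy,\delta_hu\rangle\frac{dh}{h^2}-C\varepsilon\|u\|\|y\|, \tag{12}$$

$$\|\delta_hu\|\le Ch\big(\|u\|+\|\Lambda_\sigma u\|\big)\qquad(\sigma\le h\le1). \tag{13}$$

Concavity gives $\varepsilon\le C\omega(\varepsilon)$. Now fix $(u,y)\in\mathcal A$ and put $R=1+\|u\|+\|y\|+\|\Lambda_\sigma u\|$.

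**Condition (V) implies (5).** Integrate (V) in time and use (13). This gives
$$\langle\delta_hy,\delta_hu\rangle\ge-Ch^2\omega'(h)R^2\qquad(\sigma\le h\le\varepsilon).$$
Insert this in (12) and use $\int_0^\varepsilon\omega'=\omega(\varepsilon)$.

**Condition (K) implies (5).** Let $(\phi_k)_{k\in\mathbb Z}$ be the piecewise linear partition of unity with nodes $k\varepsilon$. For $|t-k\varepsilon|\le2\varepsilon$, let $y_k(t)$ be the point of the closed convex set $A(k\varepsilon)u(t)$ nearest to $y(t)$. This function is measurable: it is the limit, as $\lambda\to0$, of the Yosida approximation $A(k\varepsilon)_\lambda$ evaluated at $u(t)+\lambda y(t)$. By (K),
$$|y_k(t)-y(t)|\le2\omega(\varepsilon)\big(g(t)+|u(t)|+|y(t)|\big).$$
So $\tilde y=\sum_k\phi_ky_k$ satisfies $\|\tilde y-y\|\le C\omega(\varepsilon)R$.

For $\sigma\le h\le\varepsilon$ we have
$$\delta_h\tilde y(t)=\sum_k\phi_k(t+h)\,\delta_hy_k(t)+\sum_k\delta_h\phi_k(t)\,\big(y_k(t)-y(t)\big).$$
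The first sum has nonnegative inner product with $\delta_hu(t)$, because each $A(k\varepsilon)$ is monotone. In the second sum, $\sum_k|\delta_h\phi_k|\le2h/\varepsilon$. By (13),
$$\langle\delta_h\tilde y,\delta_hu\rangle\ge-Ch^2\varepsilon^{-1}\omega(\varepsilon)R^2.$$
Now (12) gives $\langle\tilde y,Qu\rangle\ge-C\omega(\varepsilon)R^2$. Since $\|Qu\|\le CR$ by (8), we may replace $\tilde y$ by $y$. This proves (5).

**The linear part.** Put $\mathcal B=\mathcal MD+\beta$. On $Y$ we have $\partial_t\mathcal M=\mathcal MD+\rho\mathcal M+\mathcal M'$, so (M) shows that $\mathcal B$ is monotone for large $\beta$. Differentiating $e^{hD}\mathcal Me^{-hD}$ on $Y$ gives $\|[e^{hD},\mathcal M]\|\le h\|\mathcal M'\|$. Therefore
$$\langle\Delta_h\mathcal Bu,\Delta_hu\rangle=\langle\mathcal B\Delta_hu,\Delta_hu\rangle+\langle[e^{hD},\mathcal M]Du,\Delta_hu\rangle\ge-h^2\|\mathcal M'\|\,\|Du\|^2.$$
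Integration against $dh/h^2$ gives (6).

**Maximality.** By Theorem 2, $\overline{\mathcal A+\mathcal B}$ is maximal monotone. Add the Lipschitz map $\rho\mathcal M+\mathcal M'+\mathcal N-\beta-c$. The result is
$$\overline{(\partial_t\mathcal M+\mathcal N+\mathcal A)|_{H^1_\rho}}-c.$$
It is monotone by (M), and hence maximal.

The closure is unchanged if $\partial_t\mathcal M$ is given its natural domain $\{u:\mathcal Mu\in H^1_\rho\}$. Indeed, as in [T], put $R_\tau=(1+\tau\partial_t)^{-1}$. For $u$ in that domain,
$$\partial_t\mathcal MR_\tau u=R_\tau\partial_t\mathcal Mu+(1-R_\tau)\mathcal M'R_\tau u\to\partial_t\mathcal Mu\qquad(\tau\downarrow0).$$
So the monotonicity in (M) extends to the natural domain, and a maximal monotone operator has no proper monotone extension.

**The local case.** For $w\in H^1_\rho(-\infty,b)$, integration by parts, (3) and $M_0(b)\ge0$ give
$$\int_{-\infty}^b\langle(M_0w)'+M_1w,w\rangle e^{-2\rho t}dt\ge c\int_{-\infty}^b|w|^2e^{-2\rho t}dt.$$
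Let $\nu\ge\rho$. Condition (3) also holds for $\nu$, and on $(-\infty,b)$ the spaces with weight $\nu$ embed continuously in those with weight $\rho$.

Approximate $S_\rho f$ and $S_\nu\tilde f$ by strong solutions in $H^1_\rho$ and $H^1_\nu$. Apply the inequality to their difference, use the monotonicity of $A(t)$, and pass to the limit. We obtain
$$\|S_\rho f-S_\nu\tilde f\|_{L^2_\rho(-\infty,b)}\le c^{-1}\|f-\tilde f\|_{L^2_\rho(-\infty,b)}\qquad(b\in\mathbb R).$$
Taking $\nu=\rho$ gives causality. Taking $\tilde f=f$ gives independence of the weight. ∎

## 4. Proof of Theorem B

**Lemma 3.** *Assume (i) or (ii). For all $K\ge0$ and $\eta>0$ there is a nondecreasing step function $\varphi:[0,T]\to[0,T]$, with finitely many steps, such that*
$$\int_0^T\|a(t)-a(\varphi(t))\|\,e^{KV(t)}\,dt<\eta,$$
*where $V(t)$ is the variation of $a\circ\varphi$ on $[0,t]$.*

*Proof.* (i) Fix an integer $b>e^K$ and a large integer $p$. Define $\varepsilon_n$ by $\omega(\varepsilon_n)=1/(pb^n)$. Starting at $0$, lay down consecutive blocks, where block $n\ge0$ consists of $pb^n$ intervals of length $\varepsilon_n$. Block $n$ has length $\varepsilon_n/\omega(\varepsilon_n)$, so finitely many blocks cover $[0,T]$ by Lemma 1.

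Let $\varphi(t)$ be the left endpoint of the interval containing $t$. On block $n$ we have $V\le n+1$ and $\|a-a\circ\varphi\|\le1/(pb^n)$. The integral is therefore at most $Te^K/p$.

(ii) Extend $a$ to $\mathbb R$ by its endpoint values. Then
$$\omega_1(h):=\sup_{|r|\le h}\int_{\mathbb R}\|a(t+r)-a(t)\|\,dt=o(h\log(1/h)).$$
For $\theta\in(0,h)$, let $\varphi(t)$ be the largest point of $\theta+h\mathbb Z$ below $t$, replaced by $0$ if it is negative. The averages over $\theta$ of $\|a-a\circ\varphi\|_{L^1(0,T)}$ and of $V(T)$ are at most $\omega_1(h)$ and $\omega_1(h)/h$. For some $\theta$, both quantities are at most three times these bounds. The integral is then at most $3\omega_1(h)e^{3K\omega_1(h)/h}$, which tends to zero with $h$. ∎

The same averaging with right endpoints shows that consistent sequences exist.

We use two standard facts about a single accretive operator $A$ satisfying our range condition. First [CP], $|Ax|<\infty$ on $\operatorname{dom}A$, and

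$$|AJ_\lambda x|\le\lambda^{-1}\|x-J_\lambda x\|\le|Ax|. \tag{14}$$

Second [CL, Ko], there is a strongly continuous contraction semigroup $S$ on $X_0$ such that
$$J_{\lambda_k}\cdots J_{\lambda_1}x-S(\lambda_1+\dots+\lambda_k)x\to0\qquad\text{as }\max_i\lambda_i\to0,$$
uniformly for bounded sums $\sum\lambda_i$.

*Proof of Theorem B.* The hypotheses pass to subintervals, so take $s=0$. Dividing (4) by $\lambda$ and letting $\lambda\to0$ gives

$$1+|A(t)x|\le\big(1+L(\|x\|)\|a(t)-a(r)\|\big)\big(1+|A(r)x|\big). \tag{15}$$

All Euler maps are contractions, so it suffices to treat $x$ in the dense set where $\mu=\sup_t|A(t)x|$ is finite. Since $\|J_\lambda(t)z-x\|\le\|z-x\|+\lambda\mu$, any product of resolvents of total step length $\tau$ moves $x$ by at most $\mu\tau$. Put $K=L(\|x\|+\mu T)$, fix $\eta>0$, and take $\varphi$ from Lemma 3.

For a partition $\pi$, write $\lambda_k=t_k-t_{k-1}$ and $\varphi_k=\varphi(t_k)$. Define a comparison scheme by
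$$z_0=x,\qquad z_k=J_{\lambda_k}(\varphi_k)z_{k-1}.$$
By (14), (15) and induction,
$$1+|A(\varphi_k)z_{k-1}|\le(1+\mu)e^{KV(t_k)}.$$
Contractivity, together with (4) at the point $z_{k-1}$, gives
$$\|x_k-z_k\|\le\|x_{k-1}-z_{k-1}\|+K(1+\mu)\lambda_k\|a(t_k)-a(\varphi_k)\|e^{KV(t_k)}.$$
The functions $\varphi$ and $V$ are fixed step functions, and $a$ is bounded. So along a consistent sequence,
$$\sum_k\lambda_k\|a(t_k)-a(\varphi_k)\|e^{KV(t_k)}\to\int_0^T\|a-a\circ\varphi\|e^{KV}dt<\eta.$$

Apply the autonomous convergence theorem successively on the finitely many intervals where $\varphi$ is constant. It shows that the comparison schemes converge uniformly to a continuous function $v_\varphi$ that does not depend on the sequence of partitions. Hence
$$\limsup\|u_\pi-v_\varphi\|_\infty\le K(1+\mu)\eta.$$
Since $\eta$ is arbitrary, $u_\pi$ converges uniformly, and the limit is continuous and independent of the sequence.

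Inserting a point $r$ in each partition preserves consistency, which gives $U(t,r)U(r,s)=U(t,s)$. Finally, $\|U(r,s)x-x\|\le\mu(r-s)$. Hence $\|U(t,s)x-U(t,r)x\|\le\mu(r-s)$ for $s\le r\le t$, and joint continuity follows. ∎

## 5. Sharpness

Concavity of a modulus gives

$$\omega(r)\min(1,h/r)\le\omega(h)\qquad(h,r>0). \tag{16}$$

### Proof of Theorem C

**Free waves.** Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. On $\mathbb C^4=\mathbb C^2\oplus\mathbb C^2$, let $\alpha_j$ ($j=1,2$) be the direct sum of two copies of the $j$-th Pauli matrix. The operator $W=\alpha_1\partial_1+\alpha_2\partial_2$ is skew-adjoint with domain $H^1$, and $\|Wv\|=\|\nabla v\|$.

For $m\ge0$ define
$$k_{2m}=(2^m,2^m),\qquad k_{2m+1}=(2^{m+1},2^m).$$
The vectors $k_n$ and $k_{n+1}$ agree in one coordinate $j(n)$. The common value is $\nu_n=2^{\lceil n/2\rceil}$, and $|k_{n+1}-k_n|\le\nu_n$.

Choose a unit eigenvector $b_n$ of $k_n\cdot\alpha$ with eigenvalue $|k_n|$. Take it in the first copy of $\mathbb C^2$ for even $n$ and in the second for odd $n$. Then
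$$e_n(t,x)=e^{i(k_n\cdot x-|k_n|t)}b_n$$
solves $\partial_te_n+We_n=0$, and $e_n\perp e_{n+1}$ pointwise.

**Coefficients.** For a small $\delta>0$ put
$$\varepsilon_n=\delta\,\omega(1/\nu_n)\le1,\qquad \tau_n=\frac1{\varepsilon_n\nu_n},\qquad t_n=\sum_{i<n}\tau_i.$$
Because $\omega$ is not Osgood,
$$T:=\sum_n\tau_n\le\frac4\delta\int_0^1\frac{dh}{\omega(h)}<\infty.$$
Fix a real $\chi\in C_c^\infty(0,1)$ with integral $\pi/2$, and put $\gamma_n(t)=\varepsilon_n\chi((t-t_n)/\tau_n)$. Define
$$B_n=\gamma_n\,(e_{n+1}e_n^*+e_ne_{n+1}^*),\qquad A_j=\alpha_j+\sum_{n:\,j(n)=j}B_n.$$
Each $B_n$ is Hermitian and independent of $x_{j(n)}$, so $\partial_jA_j=0$ for each $j$. With $C$ independent of $n$ and $\delta$,
$$|B_n|\le C\varepsilon_n,\qquad|\nabla_{t,x}B_n|\le C\varepsilon_n\nu_n.$$
The time supports of the $B_n$ are disjoint. By (16), $A_j$ therefore has modulus $C\delta\omega$.

For small $\delta$ we have $\|(A(t)-W)v\|\le\frac12\|Wv\|$. By the Kato–Rellich theorem, $A(t)$ is skew-adjoint with domain $H^1$. Let $a(t)=(A_1(t,\cdot),A_2(t,\cdot))$, with the sum of the supremum norms. Then
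$$\|(A(t)-A(s))v\|\le2\|a(t)-a(s)\|\,\|A(s)v\|.$$
This gives (K) for small $\delta$. It also gives (4), through the identity
$$J_\lambda(t)-J_\lambda(s)=\lambda J_\lambda(t)(A(s)-A(t))J_\lambda(s).$$
Since $\varepsilon_n\tau_n=1/\nu_n$,
$$\int_{\mathbb R}\|a(t+h)-a(t)\|\,dt\le C\sum_n\min(h,1/\nu_n)=O(h\log(1/h)).$$
This proves assertion 1.

**An exact solution.** On $[t_n,t_{n+1}]$ we have
$$(\partial_t+A(t))e_n=i\nu_n\gamma_ne_{n+1},\qquad(\partial_t+A(t))e_{n+1}=i\nu_n\gamma_ne_n.$$
The function $\theta_n(t)=\nu_n\int_{t_n}^t\gamma_n$ goes from $0$ to $\pi/2$ on this interval. Set
$$u=\frac{(-i)^n}{2\pi}\big(\cos\theta_n\,e_n-i\sin\theta_n\,e_{n+1}\big)\quad\text{on }[t_n,t_{n+1}],$$
and $u=e_0/(2\pi)$ for $t\le0$. Then $u$ is a smooth solution of $u'+A(t)u=0$ for $t<T$. It satisfies $\|u(t)\|=1$, and $u(t)\rightharpoonup0$ as $t\uparrow T$.

**Failure of well-posedness.** Let $v\in H^1_\rho\cap\operatorname{dom}\mathcal A$ and $f=v'+\mathcal Av$. By skew-adjointness, $\frac d{dt}\langle v,u\rangle=\langle f,u\rangle$ for a.e. $t<T$. The function $v$ is continuous and $\|v(t)\|\le Ce^{\rho t}$. So $\langle v,u\rangle$ tends to zero both at $T$ and at $-\infty$, and
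$$\int_{-\infty}^T\langle f(t),u(t)\rangle\,dt=0.$$
Thus a nonzero bounded functional on $L^2_\rho$ annihilates the range. This proves assertion 2.

On $[0,T']$ with $T'<T$, the smooth solution $u$ satisfies each Euler step up to an error of the order of the squared step length. By contractivity, the Euler approximations starting from $u(0)$ converge to $u(t)$ for every $t<T$. But $u$ has no strong limit at $T$. This proves assertion 3. ∎

### Proof of Corollary D

Suppose $\omega_0(h)=O(h)$. Then $M_0$ is Lipschitz, and it is a.e. strongly differentiable because $H$ is separable. Its derivative is selfadjoint and vanishes on the kernel of $M_0$. Young's inequality then gives (3) for large $\rho$. If $\omega$ is Osgood, Theorem A applies. If $\omega$ is not Osgood, Theorem C gives a counterexample with $M_0=1$ and $M_1=0$.

It remains to treat the case $\omega_0(h)/h\to\infty$. Regard $H=\ell^2(\mathbb N;\mathbb C)$ as a real space, take $M_1=0$, and put
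$$(Au)_n=inu_n,\qquad(M_0(t)^{-1}w)_n=w_n+\varepsilon_ne^{-2int}\overline{w_n},\qquad\varepsilon_n=\delta\omega_0(1/n).$$
For small $\delta$, the operator $M_0$ is selfadjoint and uniformly positive definite, and it has modulus $\omega_0$ by (16).

If $(u,f)$ lies in the closure of $\partial_tM_0+\mathcal A$, then $z=e^{int}(M_0u)_n$ solves
$$z'=-in\varepsilon_n\bar z+e^{int}f_n.$$
Given $\rho$, choose $n$ with $n\varepsilon_n>\rho$. Take $f_n=e^{-int-i\pi/4}\mathbf 1_{[0,1]}$, and let the other components of $f$ vanish. Causality forces $z=0$ for $t<0$. The map $z\mapsto-i\bar z$ fixes $e^{-i\pi/4}$, so $|z|$ grows like $e^{n\varepsilon_nt}$. Hence $u\notin L^2_\rho$, a contradiction. ∎

## 6. Applications

**Viscoplasticity.** In the viscoplastic system of [TW, §4.2], $A$ is the direct sum of a skew-adjoint operator and a bounded, time-independent flow rule. Replace the flow rule by the pointwise relation $k(t,x)G(\cdot)$, where $G$ is any maximal monotone graph with $0\in G(0)$. Let $k$ be measurable, bounded above and below by positive constants, and Osgood continuous in $t$ uniformly in $x$. Then (K) holds, so Theorem A applies.

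**Time-dependent boundary conditions.** On a bounded Lipschitz domain $\Omega$, let $A(t)(p,v)=(\operatorname{div}v,\nabla p)$, with the boundary condition
$$v\cdot n=k(t,x)\,b(p),\qquad b(p)=|p|^{r-1}p,\quad r\ge1.$$
Here $p$ lies in the space $\mathcal V$ of $H^1$ functions with trace in $L^{r+1}$, and the boundary condition is tested against $\mathcal V$. Assume $0<k_0\le k\le k_1$ and
$$|k(t+h,x)-k(t,x)|\le Ch\sqrt{\log(e/h)}\qquad(0<h\le1).$$
Each $A(t)$ is maximal monotone. To solve $(1+A(t))(p,v)=(f_1,f_2)$, minimize
$$\tfrac12\|p-f_1\|^2+\tfrac12\|\nabla p-f_2\|^2+\tfrac1{r+1}\int_{\partial\Omega}k|p|^{r+1}$$
over $\mathcal V$, and put $v=f_2-\nabla p$.

We have $(b(p)-b(\bar p))(p-\bar p)\ge c_r|\bar p|^{r-1}|p-\bar p|^2$ with $c_r>0$. Writing $k=k(t,\cdot)$ and $\bar k=k(s,\cdot)$, Young's inequality gives
$$\big(k\,b(p)-\bar k\,b(\bar p)\big)(p-\bar p)\ge-C|k-\bar k|^2|\bar p|^{r+1}.$$
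For $\bar x=(\bar p,\bar v)$ and $\bar y=A(s)\bar x$, we have $\int_{\partial\Omega}\bar k|\bar p|^{r+1}=\langle\bar x,\bar y\rangle$. So (V) holds with $\omega'(h)=C\log(e/h)$, and this modulus is Osgood. Theorem A applies, although both the domain of $A(t)$ and the kernel of $M_0(t)$ may vary.

**Constrained Friedrichs systems.** Using spatial translations as well in Theorem 2 gives the following.

**Corollary 4.** *Let $A_0,\dots,A_n$ be bounded symmetric $m\times m$ matrix fields on $\mathbb R\times\mathbb R^n$ or $\mathbb R\times\mathbb T^n$, with an Osgood modulus of continuity in $(t,x)$. Suppose that*
$$\operatorname{div}A:=\partial_tA_0+\sum_{j\ge1}\partial_jA_j\in L^\infty,$$
*and that $B\in L^\infty$ satisfies $\rho A_0+B-\frac12\operatorname{div}A\ge c>0$ as a quadratic form. Let $G$ be a maximal monotone graph in $\mathbb R^m$ with $0\in G(0)$. Then the operator*
$$u\mapsto A_0\partial_tu+\sum_{j\ge1}A_j\partial_ju+Bu+G(u)-cu,$$
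*restricted to the weighted space-time $H^1$ space, has maximal monotone closure in $L^2_\rho$.*

*Proof.* Take $D_0=\partial_t-\rho$ and $D_j=\partial_j$. The pointwise operator $G$ commutes with all translations. So (5) follows from monotonicity, with (12) used in the time direction.

The operator $\mathcal B=\sum_{j\ge0}A_jD_j+\|\operatorname{div}A\|_\infty$ is monotone. So is the operator $\mathcal B^\varepsilon$ obtained by mollifying the $A_j$ at scale $\varepsilon$. Its coefficients have Lipschitz constant $C\omega(\varepsilon)/\varepsilon$. As in Section 3,
$$\langle\Delta_{j,h}\mathcal B^\varepsilon u,\Delta_{j,h}u\rangle\ge-Ch^2\varepsilon^{-1}\omega(\varepsilon)\|u\|_Y^2.$$
Since $\|\mathcal B-\mathcal B^\varepsilon\|_{Y\to\mathcal H}\le C\omega(\varepsilon)$ and $\|Qu\|\le C\|u\|_Y$, condition (6) follows. Apply Theorem 2 and add the remaining bounded terms. ∎

Here $G$ may be a normal cone, as in perfect plasticity. Theorem C shows that the Osgood condition is sharp in this corollary too, even for $A_0=1$, $B=0$ and $G=0$.
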